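\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bpf}{\noindent{\sc Proof: }}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}
\title{A Ray--Knight representation of Feller's branching diffusion\\ with a measurable interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ray--Knight representation of Feller's branching diffusion with logistic growth is extended to every locally bounded Borel drift $f$ under which the population can die out. This last condition is necessary. The exploration process solves
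$H_s=B_s+\frac12L_s(0)+\frac12\int_0^\infty f(L_s(t))\,dt$, where $L$ is its local time, and it need not be a semimartingale. If $\limsup_{y\downarrow0}f(y)<2$, the equation, understood as a martingale problem, is also shown to have a unique solution in law. Time-dependent drifts are treated as well.
\end{abstract}

\section{Introduction}
Reflected Brownian motion explores the genealogical forest of a critical population. The second Ray--Knight theorem makes this precise: when the local time at $0$ has reached $x$, the local time at height $t$ is, as a function of $t$, a Feller branching diffusion with ancestral mass $x$.

Let the individuals now interact, so that the population size obeys
\begin{equation}\label{intro}
dZ_t=f(t,Z_t)\,dt+2\sqrt{Z_t}\,d\beta_t,\qquad Z_0=x,
\end{equation}
with a Brownian motion $\beta$ and $f(t,0)=0$. For $f(t,y)=\theta y-\gamma y^2$, Le, Pardoux and Wakolbinger \cite{LePW} represented $Z$ by the local times of the solution of
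\begin{equation}\label{smooth}
H_s=B_s+\frac12L_s(0)+\frac12\int_0^s\partial_yf(H_r,L_r(H_r))\,dr .
\end{equation}
Pardoux and Wakolbinger \cite{PW} proved this jointly in $(t,x)$ by stochastic analysis. Their theorem was extended by Ba and Pardoux \cite{BP} to $C^1$ functions $f(y)$ with $f'$ bounded above. Populations with jumps, which we do not consider, are treated under the same assumption in \cite{LiPW}, and for a class of concave $f$ in \cite{BFF}. On the whole line, equation \eqref{smooth} and its first Ray--Knight theorem go back to Norris, Rogers and Williams \cite{NRW}; see also Raimond and Schapira \cite{RS}, who allow any bounded Borel $\partial_yf$. In all these works $f$ is locally Lipschitz in $y$, although \eqref{intro} requires no such regularity.

In this note we remove both the regularity and the growth assumptions. By the occupation times formula (as noted in \cite{RS}), equation \eqref{smooth} can be written without a derivative:
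\begin{equation}\label{H}
H_s=B_s+\frac12L_s(0)+\frac12\int_0^\infty f(t,L_s(t))\,dt .
\end{equation}
For a locally bounded Borel function $f(y)$ we prove a dichotomy. If the population can die out, then \eqref{H} has a solution whose local times represent \eqref{intro}, jointly in $(t,x)$. If it cannot, then \eqref{H} has no solution. When $\limsup_{y\downarrow0}f(y)<2$, in particular when $f$ is continuous at $0$, the solution is unique in law. Examples are $\sqrt y$, the explosive drift $y^2$, and the harvesting rule $\theta y-c\one_{\{y>1\}}$. The choice $f=\delta\one_{\{y>0\}}$, $\delta<2$, gives the known reflected Brownian motion perturbed at its maximum \cite{CD}.

Since $H$ need not be a semimartingale, it cannot be obtained from Girsanov's theorem. We compare its local time profiles directly with the population paths, driven by the white noise that A\"{\i}d\'ekon, Hu and Shi \cite{AHS} attach to an exploration process. The gap $V$ between a path and a profile behaves like a squared Bessel process, of dimension $2$ below the current height and of dimension $0$ above it; for constant drifts, gaps of this kind are studied in \cite{AWY}. Here there is an additional drift $f(t,Z_t)-f(t,Z_t-V_t)$, which need not be small when $V_t$ is. The main point is that it is small after integration in $t$. For this we adapt ideas from Davie's proof of path-by-path uniqueness \cite{Da}, including his use of open sets of small measure. Finally, $H$ is recovered from the noise by the area construction of T\'oth and Werner \cite{TW}. For recent constructions of self-repelling motions from Ray--Knight curves of Bessel type, see \cite{KMMP,Yu}.

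Section \ref{coupling} sets up the coupled populations. The Theorem is stated in Section \ref{main} and proved in Section \ref{proof}. Section \ref{remarks} contains two complements for continuous $f$, and the questions that remain open.

\section{A coupling over masses and starting times}\label{coupling}
An \emph{interaction} is a Borel function $f:\R_+^2\to\R$ which is bounded on compact sets and satisfies $f(t,0)=0$. We put $f(t,y)=0$ for $y<0$. A lower index will always denote the following smoothing:
\[
h_m=2^{-m},\quad \rho_m=h_m^{3/5},\quad
f_m(t,y)=\frac1{\rho_m}\int_{y-\rho_m}^yf(t,v)\,dv,\quad f_\infty=f .
\]
By Lebesgue's differentiation theorem, $f_m\to f$ almost everywhere.

Let $W$ be a white noise on $\R_+^2$, and let $\W_t$ be generated by its restriction to $[0,t]\times\R_+$. Following Dawson and Li \cite{DL}, consider for $a\ge0$ and $x>0$ the equation
\begin{equation}\label{Z}
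Z^{a,x}_t=x+\int_a^tf(u,Z^{a,x}_u)\,du+2\int_a^t\int_0^{Z^{a,x}_u}W(du,dy),\qquad t\ge a .
\end{equation}
The solution is continuous with values in $[0,\infty]$, and is \emph{absorbed} at $0$ and at $\infty$. Its hitting time of $0$ is denoted by $T^{a,x}$. In the logistic case, $\{Z^{0,x}_t\}$ is the random field of \cite{PW}; see \cite{BP}.

\begin{lemma}\label{flow}
\begin{enumerate}
\item[(i)] Equation \eqref{Z} has a pathwise unique strong solution. In particular, two of its solutions a.s.\ coincide after they meet.
\item[(ii)] Let the interactions $f^k$ be bounded on compact sets uniformly in $k$, and let $f^k\to f$ a.e. Then the corresponding solutions satisfy $\sup_{a\le u\le t}|Z^{k,a,x}_u-Z^{a,x}_u|\to0$ in probability on the event $\{0<Z^{a,x}_t<\infty\}$.
\item[(iii)] If $f\le\tilde f$, then $Z^{a,x}\le\tilde Z^{a,x}$ a.s.
\item[(iv)] The map $x\mapsto Z^{a,x}_t\in[0,\infty]$ is continuous in probability.
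\end{enumerate}
\end{lemma}
\bpf The arguments are classical. For (i)--(iii) we may assume, by localization, that all drifts vanish outside one compact subset of $\R_+\times(0,\infty)$. Let $Y$ be the solution for $f=0$, which is unique by \cite{DL}. The $L^2(du\,dy)$ norm of $f(u,Y_u)\one_{\{y\le Y_u\}}/(2Y_u)$ is bounded. Shifting $W$ by this function, Girsanov's theorem gives existence and uniqueness of the law of $(Z,W)$.

If $Z$ and $Z'$ are solutions with the same noise, then $d\langle Z-Z'\rangle=4|Z-Z'|\,dt$, so $Z-Z'$ has no local time at $0$. Thus $Z\vee Z'$ is again a solution, and uniqueness in law forces $Z=Z'$. This is the argument of Le Gall \cite{LG}. The Yamada--Watanabe theorem \cite{Ku} completes (i).

In (ii), the shifts and the Girsanov densities converge, because the law of $Y_u$ has a density on $(0,\infty)$. Hence $(Z^k,W)\to(Z,W)$ in law. Since $Z$ is a function of $W$, this implies convergence in probability. Assertion (iii) follows from Tanaka's formula and Gronwall's lemma for the Lipschitz drifts $f_m\le\tilde f_m$, and then from (ii) in general.

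Finally, independent solutions started from $x$ and $x'$ meet before a given time $t>a$ with a probability that tends to $1$ as $x'\to x$. So the law of $Z^{a,x}_t$ is continuous in $x$, and monotonicity in $x$ gives (iv).
\epf

We shall use two conditions. The first says that small populations die out quickly:
\begin{equation}\tag{E}\label{E}
\lim_{x\downarrow0}\P(T^{a,x}>b)=0\qquad\text{for all }0\le a<b.
\end{equation}
The second will give uniqueness:
\begin{equation}\tag{U}\label{U}
\limsup_{y\downarrow0}\ \sup_{t\le K}f(t,y)<2\qquad\text{for all }K>0 .
\end{equation}

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(i)] Condition \eqref{U} implies \eqref{E}. If, in Lemma \ref{flow}(ii), there are $\delta<2$ and $\eta>0$ such that $f^k\le\delta$ on $[0,b]\times[0,\eta]$ for all $k$, then
\begin{equation}\label{extconv}
\P(T^{a,x}<b<T^{k,a,x})\to0 .
\end{equation}
\item[(ii)] If $f$ does not depend on $t$, then \eqref{E} holds if and only if $\P(T^{0,x}<\infty)>0$ for some $x>0$.
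\end{enumerate}
\end{lemma}
\bpf (i) While the drift is at most $\delta$, the solution lies below an absorbed squared Bessel process of dimension $\delta$. By scaling, the maximum and the lifetime of that process tend to $0$ with its starting point. This gives \eqref{E}. For \eqref{extconv}, apply the same bound to $Z^{k,a,x}$ from the time at which $Z^{a,x}$ hits a small level $y$. If this time is less than $b$, then $Z^{k,a,x}$ is below $2y$ there, outside an event whose probability tends to $0$. Let $k\to\infty$ and then $y\to0$.

(ii) Necessity is clear. Conversely, let $T=T^{0,x}$ and $\P(T\le t)>0$, and let $T_y$ be the hitting time of $y<x$. The strong Markov property gives, as $y\to0$,
\[
\P(T\le t)\,\P(T^{0,y}>\eps)\le\P(T_y\le t,\ T>T_y+\eps)\to0 .
\]
\epf

By Feller's test, the condition in (ii) reads
\[
\int_0^1\int_y^1\frac1v\exp\Big(\int_y^v\frac{f(w)}{2w}\,dw\Big)\,dv\,dy<\infty .
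\]

\section{The Ray--Knight representation}\label{main}
As is usual for singular drifts, we understand \eqref{H} as a martingale problem. The test functions are $h\mapsto h\wedge t$.

\begin{definition}\label{sol}
A \emph{solution} of \eqref{H} consists of an $(\F_s)$-Brownian motion $B$, a stopping time $\zeta\in(0,\infty]$, and a continuous adapted process $H:[0,\zeta)\to\R_+$ with $H_0=0$, such that:
\begin{enumerate}
\item[(a)] $H$ has a jointly continuous occupation density $\{L_s(t),\ s<\zeta,\ t\ge0\}$;
\item[(b)] $H_s\vee\max_tL_s(t)$ is unbounded on $[0,\zeta)$;
\item[(c)] for each $t\ge0$, with $M_s(t)=\int_0^s\one_{\{H_r\le t\}}dB_r$, a.s.\ for all $s<\zeta$,
\begin{equation}\label{T}
H_s\wedge t=M_s(t)+\frac12\big(L_s(0)-L_s(t)\big)+\frac12\int_0^tf(u,L_s(u))\,du .
\end{equation}
\end{enumerate}
\end{definition}
For large $t$, \eqref{T} is \eqref{H}. For a solution of \eqref{smooth} it is Tanaka's formula. We show in Section \ref{cont} that \eqref{H} alone implies \eqref{T} whenever $f$ is continuous. Since $\int L_s(t)\,dt=s$, condition (b) only says that a finite $\zeta$ is an explosion time. We put
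\[
\zeta_n=\inf\{s:\ H_s\vee\max_tL_s(t)\ge n\},\qquad
S_x=\inf\{s<\zeta:\ L_s(0)>x\}\wedge\zeta .
\]
Then $\zeta_n\le n^2$ and $\zeta_n\uparrow\zeta$.

\begin{definition}
A solution \emph{explores} a white noise $W$, defined on the same probability space, if for each $a\ge0$ and $x>0$, a.s.\ for all $s<\zeta$ and $t\ge a$,
\begin{equation}\label{RK}
L_s(a)\le x\ \Rightarrow\ L_s(t)\le Z^{a,x}_t,\qquad
L_s(a)\ge x\ \Rightarrow\ L_s(t)\ge Z^{a,x}_t .
\end{equation}
\end{definition}

\noindent{\bf Theorem} {\em Let $f$ be an interaction.
\begin{enumerate}
\item If \eqref{E} holds, then \eqref{H} has a solution which explores a white noise $W$. For all such solutions, $(H,\zeta)$ is the same measurable function of $W$. For each $x>0$, a.s., $S_x<\zeta$ if and only if $T^{0,x}<\infty$, and in that case
\[
L_{S_x}(t)=Z^{0,x}_t\qquad\text{for all }t\ge0 .
\]
\item If \eqref{U} holds, then every solution explores a white noise, on an extension of its probability space. Hence \eqref{H} has exactly one solution in law.
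\item If $f$ does not depend on $t$ and \eqref{E} fails, then \eqref{H} has no solution.
\end{enumerate}}

In particular, if \eqref{E} holds and every $Z^{0,x}$ dies out a.s., then the random fields $\{L_{S_x}(t)\}$ and $\{Z^{0,x}_t\}$ have the same law. For $f=\theta y-\gamma y^2$ this is the theorem of \cite{PW}. A nonexplosive population which may survive is represented on any interval $[0,K]$ by applying the Theorem to $f\one_{\{t\le K\}}$.

\section{Proof of the Theorem}\label{proof}
We first attach a noise to an arbitrary solution, as in \cite{AHS}. Let $D_s=\{(t,y):0<y\le L_s(t)\}$ and $D_\zeta=\bigcup_{s<\zeta}D_s$. The occupation times formula extends, by a monotone class argument, to
\begin{equation}\label{occ}
\int_0^s\psi(H_r,L_r(H_r))\,dr=\iint_{D_s}\psi(t,y)\,dt\,dy .
\end{equation}
Take a white noise $W'$ independent of $\F_\infty$. For $\psi\in L^2(\R_+^2)$ set
\[
I_s(\psi)=\int_0^{s\wedge\zeta}\psi(H_r,L_r(H_r))\,dB_r,\qquad
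W(\psi)=I_\infty(\psi)+W'(\psi\one_{D_\zeta^c}).
\]
By \eqref{occ}, $\exp\big(iI_s(\psi)+\frac12\iint_{D_{s\wedge\zeta}}\psi^2\big)$ is a bounded martingale. For a stopping time $\sigma<\zeta$ and $W^\sigma:=W-I_\sigma$ we therefore get
\begin{equation}\label{fresh}
\E\big[e^{iW^\sigma(\psi)}\,\big|\,\F_\sigma\big]=\exp\Big(-\frac12\iint_{D_\sigma^c}\psi^2\Big).
\end{equation}
Thus, given $\F_\sigma$, $W^\sigma$ is a white noise on $D_\sigma^c$. Taking $\sigma=0$ shows that $W$ is a white noise. We call it the \emph{noise of $H$}.

On rectangles we always use the continuous version of a white noise. By Kolmogorov's criterion for rectangular increments, for each bounded square there is an integrable random variable $C_W$ such that
\begin{equation}\label{sheet}
|W(R)|\le C_W|R|^{0.49}\quad\text{for all rectangles $R$ in that square.}
\end{equation}
For $C\ge1$, call a continuous path $z:J\to\R_+$ on a compact interval \emph{$C$-guided} if
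\[
\big|z(v)-z(u)-2W([u,v]\times[0,z(u)])\big|\le C(v-u)^{2/3}\qquad\text{for all }u<v\text{ in }J .
\]
Call it \emph{guided} if this holds for some $C$. No adaptedness is required. The Theorem will follow from three propositions. Put $\kappa=1/25$.

\begin{proposition}\label{avg}
Let $0<\eta<K$, and let $|f|\le c$ on $[0,K]^2$. There is a $W$-measurable random variable $\Gamma\ge0$, with $\E\Gamma$ bounded in terms of $\eta,K,c$ only, such that a.s.\ the following holds. For all $C\ge1$, all $C$-guided paths $z:J\to[\eta,K]$ with $J\subset[0,K]$, and all $0\le m<k\le\infty$,
\begin{equation}\label{avgeq}
\Big|\int_J(f_k-f_m)(u,z(u))\,du\Big|\le C\,\Gamma\,(|J|+h_m)\,h_m^\kappa .
\end{equation}
\end{proposition}

\begin{proposition}\label{comp}
Let $H$ be any solution, let \eqref{Z} be driven by its noise, and fix $a\ge0$, $x>0$. Then a.s., for all $s<\zeta$:
\begin{enumerate}
\item[(i)] if $L_s(a)>x$, then $L_s\ge Z^{a,x}$ on $[a,\infty)$;
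\item[(ii)] if \eqref{U} holds and $L_s(a)<x$, then $L_s\le Z^{a,x}$ on $[a,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{exist}
Under \eqref{E}, there is a solution which explores a white noise.
\end{proposition}

The following observation will be used for both existence and uniqueness.

\begin{lemma}\label{rational}
For a continuous field $L$, it suffices to check \eqref{RK} for rational $a,x$, with the strict hypotheses $L_s(a)<x$ and $L_s(a)>x$.
\end{lemma}
\bpf Let $a,x$ be real and $L_s(a)<x$. For each rational $a'>a$ close to $a$ there is a rational $x'$ with $L_s(a')<x'<Z^{a,x}_{a'}$. Then $L_s\le Z^{a',x'}\le Z^{a,x}$ on $[a',\infty)$, by Lemma \ref{flow}(i). The case $L_s(a)>x$ is symmetric. The case of equality then follows from Lemma \ref{flow}(iv).
\epf

\subsection{Proof of Proposition \ref{avg}}
We may assume that $f$ vanishes outside $[0,K]^2$. The implicit constants below depend only on $\eta,K,c$. Write $h=h_m$ and $\phi=f_{m+1}-f_m$. Then $|\phi|\le2c$. As a function of $y$, $\phi$ has Lipschitz constant $O(h^{-3/5})$, and it has a primitive bounded by $O(h^{3/5})$.

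\medskip\noindent\emph{Step 1: Brownian paths.} Let $u,v,y\in h^2\mathbb Z$, with $0\le u<v\le K$, $v-u\le h$ and $\eta\le y\le K+1$. For $u\le w\le v$ put
\[
X_w=y+2W([u,w]\times[0,y]),\qquad Y_w=\int_u^w\phi(r,X_r)\,dr .
\]
The process $X$ is a Brownian motion with variance parameter at least $4\eta$. An integration by parts against the Gaussian density gives
$\E[\phi(r,X_r)\,|\,\W_w]=O(h^{3/5}(r-w)^{-1/2})$ for $r>w$. Hence $\E[Y_v-Y_w\,|\,\W_w]=O(h^{11/10})$. From the identity
\[
Y_v^{2p}=2p(2p-1)\int_u^vY_w^{2p-2}\,(Y_v-Y_w)\,\phi(w,X_w)\,dw ,
\]
which, like the last bound, is valid for every real $v\in[u,u+h]$, we obtain $\E Y_v^{2p}\le c_ph^{21p/10}$ by induction on the integer $p$.

Let $\Gamma_0$ be the supremum of $h^{-1-\kappa}|Y_v|$ over all $m$ and all triples $(u,v,y)$. There are $O(h^{-6})$ triples for each $m$. So $\E\Gamma_0^{2p}\le c_p'\sum_mh_m^{p/50-6}$, which is finite for $p>300$.

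\medskip\noindent\emph{Step 2: guided paths, $k<\infty$.} Let $z$ be as in the statement, and suppose first that $|J|\le h$. Up to an error $O(h^2)$ in the integral, we may shrink $J$ to an interval $[u,v]$ with endpoints in $h^2\mathbb Z$, or to the empty set. Choose $y\in h^2\mathbb Z$ with $0\le y-z(u)\le h^2$. By \eqref{sheet}, $|z-X|=O((C+C_W)h^{2/3})$ on $[u,v]$. Consequently
\[
\Big|\int_J\phi(w,z(w))\,dw\Big|\le\Gamma_0h^{1+\kappa}+O\big((C+C_W)h^{16/15}\big).
\]
A general $J$ is the union of at most $1+|J|/h$ such intervals. Summing over them, and then over the scales $m,\dots,k-1$, gives \eqref{avgeq} with $\Gamma$ a constant multiple of $1+\Gamma_0+C_W$.

\medskip\noindent\emph{Step 3: $k=\infty$.} We have $f_k\to f$ outside a Borel null set $\mathcal N$. It remains to show that a.s.\ the graph of each of our guided paths spends zero time in $\mathcal N$. Choose open sets $O_j\supset\mathcal N$ with $|O_j|\to0$. Let $\Gamma_j$ be the variable that Step 2 provides for the interaction $\one_{O_j}\one_{\{y>0\}}$. For $y>0$ we have $\one_{O_j}\le\liminf_k(\one_{O_j})_k$. Fatou's lemma therefore gives
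\[
\int_J\one_{\mathcal N}(u,z(u))\,du\le|O_j|/\rho_m+C\,\Gamma_j\,(K+1)\,h_m^\kappa .
\]
Since $\sup_j\E\Gamma_j<\infty$, a.s.\ $\liminf_j\Gamma_j<\infty$. Take the lower limit in $j$, and then let $m\to\infty$.
\epf

We record a consequence. Almost surely, for any two positive guided paths $z,z'$ on a compact interval $J_0$, there is a $C'<\infty$ such that
\begin{equation}\label{two}
\Big|\int_J\big(f(u,z(u))-f(u,z'(u))\big)du\Big|\le C'\Big(|J|^{1+\kappa}+|J|^{2/5}\max_J|z-z'|\Big)
\end{equation}
for all intervals $J\subset J_0$ with $|J|\le1$. To see this, choose $m$ with $h_{m+1}<|J|\le h_m$, replace $f$ by $f_m$, and use the Lipschitz constant of $f_m$. In particular, the left side is $o(|J|)$ when $|J|\to0$ and $\max_J|z-z'|=O(|J|^{2/3})$.

\subsection{Proof of Proposition \ref{comp}}
Fix a solution, its noise $W$, and an integer $n$. The Burkholder--Davis--Gundy inequality gives
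\[
\|M_{s\wedge\zeta_n}(t)-M_{s'\wedge\zeta_n}(t')\|_p\le c_p\big(|s-s'|+n|t-t'|\big)^{1/2}.
\]
So the stopped field $M$ has a $0.49$-H\"older version, for which \eqref{T} holds simultaneously in $s$ and $t$. By \eqref{T}, the profiles $L_s$, $s\le\zeta_n$, are then $0.49$-H\"older with a common constant. These H\"older constants are \emph{tight}. By this we mean that their laws form a tight family, over all solutions and all interactions with a given bound on $[0,n]^2$.

\begin{lemma}\label{guided}
There is a tight random variable $C_n$ such that all the profiles $L_s$, $s\le\zeta_n$, are $C_n$-guided on $[0,n]$. A solution of \eqref{Z}, for any interaction, is a.s.\ guided on every compact interval on which it is finite.
\end{lemma}
\bpf Write $h=h_m$. For $u'<v'$ and $y$ in $h^2\mathbb Z\cap[0,n]$, the martingale $N_s=I_s([u',v']\times(y,n])$, $s\le\zeta_n$, has bracket $\int_{u'}^{v'}(L_s(t)-y)^+dt$. The exponential martingale inequality gives
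\[
\P\big(\exists s:\ |N_s|>h^{2/3},\ \langle N\rangle_s\le h^{7/5}\big)\le2\exp(-h^{-1/15}/2).
\]
There are $O(h^{-6})$ triples. Hence none of these events occurs for $m\ge m_0$, with a tight $m_0$.

Let $s\le\zeta_n$, and let $[u,v]\subset[0,n]$ have length in $(h/2,h]$. Round its endpoints inwards to $u',v'\in h^2\mathbb Z$, and round $\min_{[u,v]}L_s$ downwards to $y\in h^2\mathbb Z$. The rectangle $[u',v']\times(0,y]$ is contained in $D_s$, so $W$ and $I_s$ agree on it. Therefore
\[
M_s(v')-M_s(u')=W([u',v']\times[0,y])+N_s .
\]
Increasing $m_0$ in terms of the H\"older constant of the profiles, we have $0\le L_s-y\le h^{2/5}$ on $[u,v]$ for $m\ge m_0$. Then $\langle N\rangle_s\le h^{7/5}$, and so $|N_s|\le h^{2/3}$. By \eqref{sheet}, replacing $y$ by $L_s(u)$ costs $O(h^{0.49\cdot7/5})=O(h^{2/3})$. Replacing $u',v'$ by $u,v$ costs $O(h^{0.98})$. By \eqref{T},
\[
L_s(v)-L_s(u)=2\big(M_s(v)-M_s(u)\big)+O(h).
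\]
All the implicit constants are tight, and the scales $m<m_0$ only enlarge $C_n$.

For a solution $Z$ of \eqref{Z}, stopped at a high level, the same proof applies with the martingales $N_t=\int_{u'}^t\int_{y\wedge Z_w}^{Z_w}W(dw,dy')$, $u'\le t\le v'$.
\epf

Next we derive the equation for the gap between a population path and a profile.

\begin{lemma}\label{gap}
Let $\sigma\le\zeta_n$ be a stopping time and $\ell=L_\sigma$. Let $\tilde Z$ solve \eqref{Z} with an interaction $\tilde f$, and put $V=\tilde Z-\ell$. Up to the explosion of $\tilde Z$, there is a continuous $(\F_\sigma\vee\W_t)_{t\ge a}$-local martingale $N$ with $d\langle N\rangle_t=4V_t^+dt$ such that, on every interval where $0<V<\infty$,
\begin{equation}\label{V}
dV_t=\big(2\cdot\one_{\{t<H_\sigma\}}+\tilde f(t,\tilde Z_t)-f(t,\ell(t))\big)\,dt+dN_t .
\end{equation}
\end{lemma}
\bpf The $\sigma$-field $\F_\sigma\vee\W_t$ is generated by $\F_\sigma$ and the restriction of $W^\sigma$ to $[0,t]\times\R_+$. By \eqref{fresh},
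\[
N_t=2\int_a^t\int_0^{\tilde Z_w}W^\sigma(dw,dy)
\]
is therefore a local martingale with the stated bracket. Fix rational $u<v$ in $[a,\infty)$. We claim that, on the event $\{\ell<\tilde Z<\infty\text{ on }[u,v]\}$,
\begin{equation}\label{split}
2\int_u^v\int_0^{\tilde Z_w}W(dw,dy)=2\big(M_\sigma(v)-M_\sigma(u)\big)+N_v-N_u .
\end{equation}
Divide $[u,v]$ into $k$ equal intervals. On each of them, replace $\tilde Z$ by the value of $k\wedge\tilde Z$ at the left endpoint, rounded down to a multiple of $1/k$. This step process is predictable for both $(\W_t)$ and $(\F_\sigma\vee\W_t)$. On our event it exceeds $\ell$ for all large $k$. Moreover,
\[
I_\sigma([u',v']\times[0,y])=M_\sigma(v')-M_\sigma(u')\quad\text{on }\{y\ge\textstyle\max_{[u',v']}\ell\}.
\]
Since $W=I_\sigma+W^\sigma$, identity \eqref{split} holds for the step process when $k$ is large. Both stochastic integrals converge in probability on our event as $k\to\infty$, which proves the claim. Now \eqref{V} follows from \eqref{Z}, \eqref{T} and \eqref{split}.
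\epf

\noindent\emph{Proof of (i).} Apply Lemma \ref{gap} with $\tilde f=f-\eps\one_{\{y>0\}}$ and $\sigma=\zeta_n\wedge\inf\{s:L_s(a)>x\}$. We work on $\{\sigma<\zeta_n\}$, where $H_\sigma=a$ and $V_a=0$. Suppose that $\tau=\inf\{t\ge a:V_t>0\}$ is finite. Then $\tilde Z_\tau=\ell(\tau)$, and this value is positive because $0$ is absorbing.

Take a convex $\varphi\in C^2(\R)$ with $\varphi=0$ on $(-\infty,1]$ and $\varphi'=1$ on $[2,\infty)$. It\^o's formula can be applied to $\varphi(kV_t)/k$ by means of \eqref{V}, since this process vanishes when $V_t\le1/k$. The second order term is at most a constant times $\int\one_{\{1/k\le V_u\le2/k\}}du$, which tends to $0$. Letting $k\to\infty$ we get, for $t>\tau$ close to $\tau$,
\[
V_t^+=\int_\tau^t\one_{\{V_u>0\}}\big(f(u,\tilde Z_u)-f(u,\ell(u))-\eps\big)\,du+N_t-N_\tau .
\]
Let $J$ be a component of $\{V>0\}\cap(\tau,t)$. The guided paths $\tilde Z$ and $\ell$ agree at its left endpoint, so $\max_J|V|=O(|J|^{2/3})$. By \eqref{two}, the integral over every such $J$ is negative once $t-\tau$ is small enough. Hence $N_t-N_\tau\ge V_t^+\ge0$ on a right neighbourhood of $\tau$. As $N$ is a time-changed Brownian motion, it must be constant on some right neighbourhood of $\tau$. Then $V^+=0$ there, which contradicts the definition of $\tau$.

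So $\tilde Z\le L_\sigma$. Let $\eps\to0$. By Lemma \ref{flow}(ii), $Z^{a,x}\le L_\sigma$ as long as $0<Z^{a,x}<\infty$. This excludes explosion, so the inequality holds on $[a,\infty)$. If $s<\zeta_n$ and $L_s(a)>x$, then $\sigma\le s$ and $L_\sigma\le L_s$. Since $n$ is arbitrary, (i) follows.

\medskip\noindent\emph{Proof of (ii).} By \eqref{U}, there are $\delta<\delta'<2$ and $\eta>0$ with $f\le\delta$ on $[0,n]\times[0,\eta]$. For $0<\eps<\eta\wedge(\delta'-\delta)$ put
\[
\tilde f(t,y)=\delta'\one_{\{0<y\le\eps\}}+(f(t,y)+\eps)\one_{\{y>\eps\}} .
\]
Then $\tilde f\ge f+\eps$ on $[0,n]\times(0,\infty)$, and $\tilde f\le\delta'$ on $[0,n]\times[0,\eta]$. Apply Lemma \ref{gap} with $\sigma=r\wedge\zeta_n$, where $r$ is rational. We claim that
\begin{equation}\label{claim}
V>0\text{ on }[a,H_\sigma],\quad\text{a.s.\ on the event }\{H_\sigma>a,\ \ell(a)<x\}.
\end{equation}
Suppose that $V$ has a first zero $\tau\le H_\sigma$. In It\^o's formula for $\log V$, the second order term cancels the drift $2$ in \eqref{V}. Thus, for $t<\tau$,
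\begin{equation}\label{log}
\log V_t=\log V_a+\int_a^t\frac{dN_u}{V_u}+\int_a^t\frac{\tilde f(u,\tilde Z_u)-f(u,\ell(u))}{V_u}\,du .
\end{equation}
The stochastic integral has bracket $4Q_t$, where $Q_t=\int_a^tdu/V_u$. If $Q_\tau$ were finite, the right side would have a finite limit at $\tau$. So $Q_\tau=\infty$, and the stochastic integral is $o(Q_t)$. To reach a contradiction, it suffices to show that the last integral is at least $(\eps-o(1))Q_t$ along a sequence $t_j\uparrow\tau$.

If $\tilde Z_\tau=0$, this is clear: near $\tau$ the numerator is at least $\delta'-\delta$. Otherwise both $\tilde Z$ and $\ell$ are positive near $\tau$. The drift in \eqref{V} is bounded on $[a,\tau]$, and $N$ is a time-changed Brownian motion. So, with a random $C$,
\[
|V_u-V_t|\le C(u-t)+C\Big(\int_t^uV_w\,dw\Big)^{0.49},\qquad a\le t\le u\le\tau .
\]
As long as $u-t\le V_t^{3/2}$ and $V\le2V_t$ on $[t,u]$, the right side is $o(V_t)$ as $t\uparrow\tau$, because $0.49\cdot5/2>1$. It follows that $t+V_t^{3/2}<\tau$ for $t$ near $\tau$, and that $V_u/V_t\to1$ uniformly in $u\in[t,t+V_t^{3/2}]$.

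Start from $t_0$ near $\tau$, and put $t_{j+1}=t_j+V_{t_j}^{3/2}$ and $J_j=[t_j,t_{j+1}]$. Then $t_j\uparrow\tau$ and $\max_{J_j}V\le2|J_j|^{2/3}$. By \eqref{two}, the integral of $f(u,\tilde Z_u)-f(u,\ell(u))$ over $J_j$ is $o(|J_j|)$. This integrand is bounded and $V/V_{t_j}\to1$ on $J_j$, so
\[
\int_{J_j}\frac{f(u,\tilde Z_u)-f(u,\ell(u))}{V_u}\,du=o\big(Q_{t_{j+1}}-Q_{t_j}\big).
\]
Summing over $j$ and using $\tilde f\ge f+\eps$ gives the required lower bound in \eqref{log}. This proves \eqref{claim}.

By continuity, a.s.\ $L_r(H_r)\le\tilde Z_{H_r}$ for all real $r<\zeta_n$ with $H_r>a$ and $L_r(a)<x$. Now let $s<\zeta_n$, $L_s(a)<x$, $t>a$ and $L_s(t)>0$. If $r\le s$ is the time of the last visit to $t$, then $L_s(t)=L_r(H_r)\le\tilde Z_t$. Finally let $\eps\to0$. Lemma \ref{flow}(ii) gives $L_s(t)\le Z^{a,x}_t$ wherever $0<Z^{a,x}_t<\infty$, and \eqref{extconv} gives $L_s(t)=0$ for $T^{a,x}<t\le n$. As $L_s$ is continuous and vanishes on $[n,\infty)$, this proves (ii).
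\epf

\subsection{Proof of Proposition \ref{exist}}
\emph{Step 1: approximation.} Let $c(t)=\sup_{[0,t]\times[0,1]}|f|$. Define $g^k=f$ on $[0,k]\times(1/k,k]$, $g^k=-c(t)$ on $[0,k]\times(0,1/k]$, and $g^k=0$ elsewhere. Put $f^k=(g^k)_{m_k}$, with $m_k\ge k$ to be chosen. On any compact subset of $\R_+\times(0,\infty)$ we have $f^k=f_{m_k}$ for large $k$, and Lemma \ref{flow}(ii) applies to $(f^k)$.

Since $g^k\le f\one_{[0,k]^2}$, the solution of \eqref{Z} with drift $g^k$ dies no later than $Z^{a,x}$, whenever the graph of the latter reaches $0$ inside $[0,k]^2$. For fixed $k$ we have $(g^k)_m\le0$ for $y\le1/k$, so Lemma \ref{ext}(i) applies as $m\to\infty$. By a diagonal choice of $m_k$ we can thus ensure \eqref{extconv} for the sequence $(f^k)$ and all rational $a,x,b$.

The function $\partial_yf^k$ is bounded and Borel. Girsanov's theorem, applied to reflected Brownian motion, gives a weak solution $H^k$ of \eqref{smooth} for $f^k$. By Tanaka's formula and \eqref{occ}, it is a solution in the sense of Definition \ref{sol}, with infinite lifetime. Since $f^k$ satisfies \eqref{U}, Proposition \ref{comp} and Lemma \ref{rational} show that $H^k$ explores its noise $W^k$. From now on $Z^{k,a,x}$ is driven by $W^k$.

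\medskip\noindent\emph{Step 2: convergence of the local times.} For each $n$, the fields $M^k$ and $L^k$, stopped at $\zeta_n^k$, are tight in $C([0,n^2]\times[0,n])$. For $M^k$ this follows from the H\"older bound. For $L^k$ we have a tight modulus of continuity in $t$. It yields one in $s$, because $L^k_{s'}-L^k_s$ is nonnegative and has integral $s'-s$ for $s<s'$.

Add to these fields the following countable tight family:
\begin{itemize}
\item $B^k$, $W^k$, the times $\zeta^k_n$, and the constants $C^k_n$ of Lemma \ref{guided};
\item the variables $\Gamma$ of Proposition \ref{avg} for $f$, the noise $W^k$, and $(\eta,K)=(1/n,n)$, $n\ge2$;
\item the $[0,\infty]$-valued variables $Z^{k,a,x}_t$ and $T^{k,a,x}$, for rational $a,x,t$.
\end{itemize}
By Skorokhod's representation theorem we may assume, along a subsequence, that all of them converge a.s. Let $\sigma_n=\lim_k\zeta_n^k$ and $\zeta=\sup_n\sigma_n$. The limits of the stopped fields are consistent, and define continuous fields $L$ and $M$ for $s\le\sigma_n$, $n\ge1$. Let $B$ and $W$ be the limits of $B^k$ and $W^k$, and let $Z^{a,x}$ be driven by $W$.

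All $W^k$ have the same law, so $\Phi(W^k)\to\Phi(W)$ in probability for every measurable functional $\Phi$. Step 1 therefore gives, a.s.\ for all rational $a,x,t$,
\begin{equation}\label{limZ}
\lim_kZ^{k,a,x}_t=Z^{a,x}_t\ \text{ if }0<Z^{a,x}_t<\infty,\qquad\lim_kT^{k,a,x}\le T^{a,x}.
\end{equation}
The implications \eqref{RK} with strict hypotheses thus pass to the limit; the second one again excludes explosion. By Lemma \ref{rational}, $L$ satisfies \eqref{RK}.

The profiles $L_s$ are guided with respect to $W$, by uniform convergence. Let $s_k\le\zeta^k_n$ and $s_k\to s$, and let $J$ be a compact interval on which $L_s>0$. Then
\begin{equation}\label{limf}
\int_Jf^k(u,L^k_{s_k}(u))\,du\longrightarrow\int_Jf(u,L_s(u))\,du .
\end{equation}
Indeed, $f^k=f_{m_k}$ along these paths for large $k$. By Proposition \ref{avg}, replacing $f^k$ and $f$ by $f_m$ changes each side by $O(h_m^\kappa)$, uniformly in large $k$. For the Lipschitz function $f_m$ the convergence is clear. Note that \eqref{limf} holds a.s.\ simultaneously for all such $(s_k)$ and $J$, and also along subsequences.

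\medskip\noindent\emph{Step 3: convergence of $H^k$.} We claim that a.s.\ the paths $H^k_{\cdot\wedge\zeta^k_n}$ are equicontinuous. If not, there are rationals $a<b$ and, along a subsequence, times $s_k,s_k'\le\zeta_n^k$ with a common limit $s$, such that $H^k_{s_k}<a<b<H^k_{s'_k}$. Write \eqref{T} at these two times and at the two endpoints of an interval $J\subset[a,b]$. Taking differences gives
\[
\int_J\big(f^k(u,L^k_{s_k'}(u))-f^k(u,L^k_{s_k}(u))\big)\,du\longrightarrow2|J| .
\]
In view of \eqref{limf}, this forces $L_s=0$ on $[a,b]$. By \eqref{E}, a.s.\ there is a rational $x>0$ with $T^{a,x}<b$. For large $k$ we then have $L^k_{s_k'}(a)<x$ and, by \eqref{limZ}, $T^{k,a,x}<b$. So $L^k_{s_k'}$ vanishes on $[b,\infty)$. This contradicts $H^k_{s_k'}>b$, and proves the claim.

Any limit point $H$ has occupation density $L$, and is therefore determined by
\begin{equation}\label{recover}
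\int_0^sH_r\,dr=\int_0^\infty tL_s(t)\,dt .
\end{equation}
Hence $H^k_{\cdot\wedge\zeta_n^k}\to H_{\cdot\wedge\sigma_n}$ uniformly, and $H_{\sigma_n}\vee\max_tL_{\sigma_n}(t)=n$. This gives $\sigma_n<\zeta$, and (a) and (b) of Definition \ref{sol}.

\medskip\noindent\emph{Step 4: the equation.} Fix $a$. By \eqref{RK} and \eqref{E}, a.s.\ for all $s$, the equality $L_s(a)=0$ implies $L_s=0$ on $[a,\infty)$. By Fubini's theorem, a.s.\ for all $s$, $L_s$ is positive almost everywhere on $[0,\max_{r\le s}H_r]$. At a level above this maximum, both integrands in \eqref{limf} vanish for large $k$. Since the integrands are uniformly bounded, \eqref{limf} extends to $J=[0,t]$. Thus \eqref{T} holds for the limit field $M$.

It remains to identify $M$. Let $(\F_s)$ be the usual augmentation of the filtration generated by $B_s$ and by $s\wedge\sigma_n$, $H_{s\wedge\sigma_n}$, $M_{s\wedge\sigma_n}$, $n\ge1$. Martingale properties pass to the limit, since all moments are bounded uniformly in $k$. So $B$ is an $(\F_s)$-Brownian motion, and $M(t)$ is, up to time $\sigma_n$, a martingale with
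\[
\langle M(t)\rangle_s=\langle M(t),B\rangle_s=\int_0^tL_s(u)\,du=\int_0^s\one_{\{H_r\le t\}}\,dr .
\]
Therefore $M_s(t)-\int_0^s\one_{\{H_r\le t\}}dB_r$ has zero bracket, and vanishes.
\epf

\subsection{Completion of the proof of the Theorem}
Existence in part 1 is Proposition \ref{exist}. Let $H$ be any solution which explores $W$. If $S_x<\zeta$, then $L_{S_x}(0)=x$, and \eqref{RK} gives $L_{S_x}=Z^{0,x}$. In particular $T^{0,x}<\infty$. If $S_x=\zeta$, then $L_s\le Z^{0,x}$ for all $s<\zeta$. By Definition \ref{sol}(b), this forces $T^{0,x}=\infty$.

To recover $H$ from $W$, define for rational $b,t\ge0$ and rational $y>0$
\[
Y^{b,y}(t)=\begin{cases}Z^{b,y}_t,&t\ge b,\\
\sup\{x\in\mathbb Q,\ x>0:\ Z^{t,x}_b<y\},&t<b,\end{cases}
\qquad
\Theta^{b,y}=\liminf_{j\to\infty}\frac1j\sum_{i\ge0}Y^{b,y}(i/j),
\]
with $\sup\emptyset=0$. If $L_s(b)<y$, then $L_s\le Y^{b,y}$ at all rational points. For $t\ge b$ this is \eqref{RK}. For $t<b$ it holds because $x<L_s(t)$ implies $Z^{t,x}_b\le L_s(b)<y$. In the same way, $L_s(b)>y$ implies $L_s\ge Y^{b,y}$.

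Now $L_s$ is continuous, has compact support and has integral $s$. So $\Theta^{b,y}\ge s$ in the first case. In the second case $\Theta^{b,y}<s$, since the hypothesis holds also at a slightly earlier time. Consequently
\[
L_s(b)=\Lambda_s(b):=\sup\{y\in\mathbb Q,\ y>0:\ \Theta^{b,y}<s\},\qquad s<\zeta .
\]
The field $\Lambda$ is a function of $W$, is defined for all $s\ge0$, and is nondecreasing in $s$. By Definition \ref{sol}(b), $\zeta$ is the supremum of those $s$ for which $\Lambda_s$ is bounded and has bounded support. So $\zeta$, $L$ and, by \eqref{recover}, $H$ are measurable functions of $W$ which depend only on $f$. This proves part 1.

Part 2 follows from Proposition \ref{comp}, Lemma \ref{rational}, Lemma \ref{ext}(i) and part 1.

In the situation of part 3, Lemma \ref{ext}(ii) shows that a.s.\ none of the paths $Z^{a,x}$ with rational $a,x$ hits $0$. A solution would satisfy $L_{\zeta_1}(a)>x$ for some such pair. By Proposition \ref{comp}(i), $L_{\zeta_1}$ would then be positive on $[a,\infty)$, although it has compact support.
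\epf

\section{Concluding remarks}\label{remarks}
\subsection{Continuous interactions}\label{cont}
\emph{If $f$ is continuous on $\R_+^2$, then \eqref{T} may be replaced by \eqref{H} in Definition \ref{sol}.} So for every continuous interaction, equation \eqref{H} as it stands has a unique solution in law.

To prove this, put $A_s=\frac12\int f(u,L_s(u))\,du$, and let $J\subset[0,\zeta_n]$ be a time interval. During $J$ the local time changes only on $H(J)$. Hence $\osc_JA\le\omega(|J|)\osc_JH$, with a random modulus $\omega$ which tends to $0$ at $0$. Skorokhod's lemma gives $\osc_JH\le2\osc_J(B+A)$, and so $\osc_JH\le4\osc_JB$ for short $J$. The sums $\sum_J(\osc_JB)^2$ over deterministic partitions are bounded in probability. Therefore $A$ has zero quadratic variation. For $\varphi\in C^2$ and $J=[r,r']$ we also have
\[
\varphi'(H_r)(A_{r'}-A_r)=\frac12\int\varphi'(u)\big(f(u,L_{r'}(u))-f(u,L_r(u))\big)du+o\big((\osc_JB)^2\big).
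\]
Summing Taylor's formula over a partition whose mesh tends to $0$, we get
\begin{align*}
\varphi(H_s)=\varphi(0)&+\int_0^s\varphi'(H_r)\,dB_r+\frac12\varphi'(0)L_s(0)\\
&+\frac12\int_0^\infty\big(\varphi'(u)f(u,L_s(u))+\varphi''(u)L_s(u)\big)\,du .
\end{align*}
Smoothing the function $h\mapsto h\wedge t$ now gives \eqref{T}.

\medskip
\emph{If $f=f(y)$ is continuous and has infinite variation in every neighbourhood of $0$, then $H$ is not a semimartingale.} Otherwise $A$, which has zero quadratic variation, would have finite variation. Comparing Tanaka's formula with \eqref{T} would give $2\int_0^s\one_{\{H_r\le t\}}dA_r=\int_0^tf(L_s(u))\,du$ for all $t$. It would follow that
\[
\int_0^\infty|f(L_{r'}(u))-f(L_r(u))|\,du\le2\int_r^{r'}|dA| .
\]
Sum this over finer and finer partitions of $[0,s]$. The variation of $f$ on $[0,L_s(u)]$ would then be integrable in $u$, which is false.

\subsection{Open questions}
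For time-homogeneous interactions, the Theorem settles exactly when the representation exists, and the representing process is unique. We have not decided whether \eqref{H} can have additional solutions, which explore no white noise, when \eqref{E} holds but \eqref{U} fails. This concerns only drifts which are discontinuous at $y=0$, with upper limit at least $2$ there. We have also shown that $H$ is a function of $W$, but not that it is a function of $B$: pathwise uniqueness for \eqref{H} is not addressed here.

\begin{thebibliography}{99}
\bibitem{AHS} E.~A\"{\i}d\'ekon, Y.~Hu, Z.~Shi, An infinite-dimensional representation of the Ray--Knight theorems, arXiv:2012.01761.
\bibitem{AWY} E.~A\"{\i}d\'ekon, C.~Wang, Y.~Yu, Meeting of squared Bessel flow lines and application to the skew Brownian motion, arXiv:2411.04773.
\bibitem{BP} M.~Ba, E.~Pardoux, Branching processes with interaction and a generalized Ray--Knight theorem, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 1290--1313.
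\bibitem{BFF} J.~Berestycki, M.~C.~Fittipaldi, J.~Fontbona, Ray--Knight representation of flows of branching processes with competition by pruning of L\'evy trees, \emph{Probab. Theory Related Fields} 172 (2018).
\bibitem{CD} L.~Chaumont, R.~A.~Doney, Pathwise uniqueness for perturbed versions of Brownian motion and reflected Brownian motion, \emph{Probab. Theory Related Fields} 113 (1999).
\bibitem{Da} A.~M.~Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007).
\bibitem{DL} D.~A.~Dawson, Z.~Li, Stochastic equations, flows and measure-valued processes, \emph{Ann. Probab.} 40 (2012).
\bibitem{KMMP} E.~Kosygina, L.~Mar\^ech\'e, T.~Mountford, J.~Peterson, Functional limit theorems for self-interacting random walks, arXiv:2610.28935.
\bibitem{Ku} T.~G.~Kurtz, Weak and strong solutions of general stochastic models, \emph{Electron. Commun. Probab.} 19 (2014).
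\bibitem{LePW} V.~Le, E.~Pardoux, A.~Wakolbinger, ``Trees under attack'': a Ray--Knight representation of Feller's branching diffusion with logistic growth, \emph{Probab. Theory Related Fields} 155 (2013).
\bibitem{LG} J.-F.~Le Gall, Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles, \emph{S\'eminaire de Probabilit\'es} XVII (1983).
\bibitem{LiPW} Z.~Li, E.~Pardoux, A.~Wakolbinger, The height process of a continuous state branching process with interaction, arXiv:1904.04151.
\bibitem{NRW} J.~R.~Norris, L.~C.~G.~Rogers, D.~Williams, Self-avoiding random walk: a Brownian motion model with local time drift, \emph{Probab. Theory Related Fields} 74 (1987).
\bibitem{PW} E.~Pardoux, A.~Wakolbinger, From Brownian motion with a local time drift to Feller's branching diffusion with logistic growth, \emph{Electron. Commun. Probab.} 16 (2011), 720--731; arXiv:1305.1207.
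\bibitem{RS} O.~Raimond, B.~Schapira, Excited Brownian motions, arXiv:0810.3538.
\bibitem{TW} B.~T\'oth, W.~Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998).
\bibitem{Yu} Y.~Yu, The polynomially self-repelling motion, arXiv:2610.38591.
\end{thebibliography}
\end{document}
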